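\documentclass{article}

\usepackage{amsmath}

\usepackage{amsthm}

\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Syl}{\mathrm{Syl}}

\begin{document}

\begin{center}
\large \textbf{p-Parts of Stabilizers in Arbitrary Permutation Groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\bigskip

\begin{center}
\textbf{ABSTRACT}
\end{center}

\medskip

\noindent Let $(G,\Omega)$ be a finite permutation group and let $p$ be a
prime. Suppose that some subset of $\Omega$ is stabilized by no Sylow
$p$-subgroup of $G$. We show that some subset then has a stabilizer $S$ with
$|G:S|_p=p$, apart from an explicit family of exceptions in which $p=2$ and
$GL(d,2)$ is involved. We deduce a classification of all permutation groups in
which no set-stabilizer $S$ satisfies $1<|S|_p<|G|_p$. The primitive ones of
order divisible by $p^2$ are alternating or symmetric, as was suggested by Gluck.

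\bigskip
\bigskip

\noindent Key words: permutation group, set-stabilizer, Sylow subgroup,
$p$-concealed group

\bigskip

\noindent MSC: 20B05, 20B15, 20D20

\newpage

\begin{center}
\textbf{0. Introduction}
\end{center}

Questions about heights of characters lead, by way of imprimitive modules, to
questions about the orbits of a permutation group on the power set. In work
connected with Brauer's height zero conjecture, Giudici, Liebeck, Praeger, Saxl
and Tiep [5] called a permutation group $(G,\Omega)$ $p$-concealed if the prime
$p$ divides $|G|$ but divides the length of no such orbit. They determined the
primitive $p$-concealed groups in [5, Theorem 2], building on the classification
[2, 11] of the primitive groups with no regular orbit on the power set.

Motivated by the Eaton-Moret\'{o} conjecture [4], Gluck [6] called $(G,\Omega)$
$p$-moderate if the stabilizer $S$ of some subset of $\Omega$ satisfies
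$1<|S|_p<|G|_p$, and $p$-extreme otherwise. There are two obvious reasons for a
group to be $p$-extreme: its order may fail to be divisible by $p^2$, or it may
be $p$-concealed. Gluck proved that solvable primitive groups of order divisible
by $p^2$ are $p$-moderate. He expected the same for $p$-solvable primitive groups,
and he suggested that the $p$-concealed alternating and symmetric groups might be
the only primitive $p$-extreme groups of order divisible by $p^2$. The
Eaton-Moret\'{o} conjecture is now known for $p$-solvable groups [8, 9], but we
know of no progress on Gluck's problem beyond [6]. For other recent work on
set-stabilizers, see [10].

We solve the problem for all finite permutation groups, whether or not they are
primitive, or even transitive. Corollary B says that a group can be $p$-extreme
only for one of the two obvious reasons. Corollary C, the primitive case,
confirms Gluck's suggestion.

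Both follow from a sharper result. Our Theorem A classifies the permutation
groups in which no set-stabilizer $S$ satisfies $|G:S|_p=p$. When $p$ is odd,
these are just the $p'$-groups and the $p$-concealed groups. When $p=2$ there are
further examples, all of which involve $GL(d,2)$ acting on the nonzero vectors of
its natural module, and in these one can achieve $|G:S|_2=4$. Theorem A also
describes all $p$-concealed groups, and so removes the primitivity hypothesis
from [5, Theorem 2].

The proof does not use the results of [6]. The main idea is the following. Let
$Q$ be a maximal subgroup of a Sylow $p$-subgroup $P$. If no set-stabilizer has
$|G:S|_p=p$, then the group induced by $N_G(Q)$ on the set of $Q$-orbits is a
$p'$-group or is $p$-concealed. From this we obtain subgroups of $G$ which fuse a
few $P$-orbits and stabilize all the others. When $G$ is primitive and $p^2$
divides $|G|$, these subgroups force $G$ to be multiply transitive. The
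classification of finite simple groups enters through [5, Theorem 2] and through
the list of 2-transitive groups. We need no machine computation beyond that on
which the cited results rest.

\bigskip

\begin{center}
\textbf{1. A reduction theorem}
\end{center}

\bigskip

\noindent \textit{Notation and definitions.} All groups are finite and $p$ is a
prime. For a permutation group $(G,\Omega)$ and $\Delta\subseteq\Omega$, we write
$G_\Delta$ and $G_{(\Delta)}$ for the setwise and pointwise stabilizers of
$\Delta$. If $H\leq G_\Delta$, then $H^\Delta$ is the group induced by $H$ on
$\Delta$. As usual, $O^{p'}(G)$ and $O^p(G)$ are the subgroups generated by the
$p$-elements and by the $p'$-elements of $G$, respectively. We let $\mathcal L_p$
denote the following list of primitive groups, taken up to permutation isomorphism.
\begin{enumerate}
\item[(a)] $\Alt(n)$ and $\Sym(n)$ on $n=ap^s-1$ points, where $s\geq1$,
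$1\leq a\leq p-1$ and $(a,s)\neq(1,1)$, with $\Alt(3)$ excluded.
\item[(b)] For $p=3$, the groups $A\Gamma L(1,8)$ and $AGL(3,2)$ on 8 points.
\item[(c)] For $p=2$, the dihedral group $D_{10}$ on 5 points.
\item[(d)] For $p=2$, the groups $GL(d,2)$ on the $2^d-1$ nonzero vectors, where
$d\geq3$.
\end{enumerate}
We use the following facts, which are immediate from the list. If
$L\in\mathcal L_p$, then a Sylow $p$-subgroup of $L$ is nontrivial and fixes
exactly $p-1$ points, and $O^p(L)$ is primitive and $(p-1)$-transitive. The
solvable groups that occur are $\Sym(3)$, $D_{10}$ and $A\Gamma L(1,8)$. For these,
$O^p(L)$ is $Z_3$, $Z_5$ and $AGL(1,8)$, respectively. The group $AGL(1,8)$ acts
regularly on the 56 subsets of size 3.

\medskip

\noindent \textbf{Proposition 1.1} A primitive permutation group is $p$-concealed
if and only if it is a member of $\mathcal L_p$ of type (a), (b) or (c).

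\medskip

\noindent \textit{Proof.} This is [5, Theorem 2]. \qedsymbol

\medskip

\noindent \textit{Definition.} We call $(G,\Omega)$ \textit{$p$-gapped} if no
subset $\Delta$ of $\Omega$ satisfies $$|G:G_\Delta|_p=p.$$

Every $p$-concealed group is $p$-gapped, and the converse holds when $|G|_p=p$.

\medskip

\noindent \textbf{Lemma 1.2} Let $(G,\Omega)$ be a permutation group, let
$P\in\Syl_p(G)$, and let $N=O^{p'}(G)$. Then $|G:G_\Delta|_p=|N:N_\Delta|_p$ for
all $\Delta\subseteq\Omega$. If $G$ is $p$-gapped, then the following hold.
\begin{enumerate}
\item $N$ is $p$-gapped. So is the group induced by $G$ on an invariant subset of
$\Omega$, or on the set of parts of an invariant partition.
\item If $Q$ is a maximal subgroup of $P$, then every $Q$-invariant subset of
$\Omega$ is stabilized by a Sylow $p$-subgroup of $G$ which contains, and hence
normalizes, $Q$.
\item If a $G$-orbit $\Gamma$ contains a $P$-orbit of length $p^j>1$, then
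$\Gamma$ contains a $P$-orbit of length $p^i$ for each $i$ with $0\leq i\leq j$,
and $P$ fixes at least $p-1$ points of $\Gamma$.
\end{enumerate}

\medskip

\noindent \textit{Proof.} In any action of $G$, the $N$-orbits within one
$G$-orbit have equal length, and their number divides $|G:N|$. This gives the
first assertion, and (1) is then clear. If $Q$ stabilizes $\Delta$, then
$|G:G_\Delta|_p\leq p$, and so $|G:G_\Delta|_p=1$. Sylow's theorem in $G_\Delta$
now yields (2).

Let $\omega\in\Gamma$ lie in a $P$-orbit of length $p^j>1$, and let $Q$ be a
maximal subgroup of $P$ containing $P_\omega$. The $Q$-orbit of $\omega$ has
length $p^{j-1}$, and by (2) it is an orbit of a conjugate of $P$. Hence $P$ has
an orbit of length $p^{j-1}$ in $\Gamma$, and we may repeat the argument. In
particular $P$ has an orbit $C\subseteq\Gamma$ of length $p$. By (2), applied to
$P_{(C)}$, a subset of $C$ of size $p-1$ is stabilized by a conjugate of $P$.
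This conjugate fixes the subset pointwise, which proves (3). \qedsymbol

\medskip

\noindent \textbf{Proposition 1.3} Let $G=GL(d,2)$, with $d\geq3$, act on the set
$\Omega$ of nonzero vectors. Then $G$ is 2-gapped, and $|G:G_\Delta|_2=4$ for some
$\Delta\subseteq\Omega$.

\medskip

\noindent \textit{Proof.} Let $e_1,\ldots,e_d$ be a basis, let
$V_j=\langle e_1,\ldots,e_j\rangle$, and let $P\in\Syl_2(G)$ be the stabilizer of
the flag $0=V_0<V_1<\cdots<V_d$. The $P$-orbits are the sets
$O_j=V_{j+1}\setminus V_j$. The group $P$ is generated by $t_1,\ldots,t_{d-1}$,
where $t_j$ sends $e_{j+1}$ to $e_{j+1}+e_j$ and fixes the other basis vectors.
For $1\leq j\leq d-1$, let $Q_j$ be the kernel of the action of $P$ on
$V_{j+1}/V_{j-1}$. The $Q_j$ are distinct, and $Q_j$ is the only maximal subgroup
of $P$ that contains $t_i$ for all $i\neq j$. A maximal subgroup of $P$ which is
intransitive on $O_j$ contains the stabilizer in $P$ of $e_{j+1}$, and therefore
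equals $Q_j$.

Suppose that $|G:G_\Delta|_2=2$. We may assume that $\Delta$ is stabilized by a
maximal subgroup $Q$ of $P$. Since $P$ does not stabilize $\Delta$, we have
$Q=Q_j$ for some $j$. The orbits of $Q_j$ are the $O_i$ with $i\neq j-1,j$ and the
three nonzero cosets of $V_{j-1}$ in $V_{j+1}$. Two of these cosets lie both inside
or both outside $\Delta$. Let $V_j^*$ be the union of $V_{j-1}$ and the third
coset. Replacing $V_j$ by $V_j^*$, we obtain a flag whose stabilizer is a Sylow
2-subgroup of $G$ that stabilizes $\Delta$. This contradiction shows that $G$ is
2-gapped.

The linearly independent subsets of size 3 form a $G$-orbit of length
$(2^d-1)(2^d-2)(2^d-4)/6$, and this number has 2-part 4. \qedsymbol

\medskip

For the rest of this section, let $N=O^{p'}(G)$, let $\Omega_1,\ldots,\Omega_r$
be the $N$-orbits of length greater than 1, and let $N_i=N^{\Omega_i}$. We regard
$N_i$ as a subgroup of $\Sym(\Omega)$ which fixes every point outside $\Omega_i$,
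so that $N\leq N_1\times\cdots\times N_r$. Note that $N_i=O^{p'}(N_i)$; in
particular $p$ divides $|N_i|$.

\medskip

\noindent \textbf{Theorem A} Let $(G,\Omega)$ be a permutation group of order
divisible by $p$. Then $G$ is $p$-gapped if and only if
$$N_i\in\mathcal L_p\ \text{ for all } i,\quad\text{and}\quad
O^p(N_1)\times\cdots\times O^p(N_r)\leq N.\eqno(*)$$
Suppose that $(*)$ holds. If no $N_i$ has type (d), then $G$ is $p$-concealed.
Otherwise $p=2$ and $|G:G_\Delta|_2=4$ for some $\Delta\subseteq\Omega$.

\medskip

The proof of Theorem A will be completed in Section 3. The next theorem reduces
it to the primitive case. The subset used in the proof of (1) is modeled on a
choice made for imprimitive linear groups in the proof of [5, Theorem 3].

\medskip

\noindent \textbf{Theorem 1.4} Let $(G,\Omega)$ be $p$-gapped. Then
\begin{enumerate}
\item Each $N_i$ is primitive on $\Omega_i$.
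\item If every $N_i$ belongs to $\mathcal L_p$, then $O^p(N_i)\leq N$ for all $i$.
\end{enumerate}

\medskip

\noindent \textit{Proof.} By Lemma 1.2(1), we may assume that $G=N$. Let
$P\in\Syl_p(N)$.

To prove (1), we may also assume that $N$ is transitive. Suppose that $N$ has a
nontrivial system of blocks. Since the conjugates of $P$ generate $N$, the action
of $P$ on the blocks is nontrivial. By Lemma 1.2(1) and (3), $P$ has an orbit
$\{B_1,\ldots,B_p\}$ of length $p$ on the blocks. The kernel $Q$ of $P$ on this
orbit is maximal in $P$. By Lemma 1.2(3), $P$ fixes a point of $\Omega$, so $p$
divides neither $|\Omega|$ nor $|B_1|$. Hence $Q$ fixes some $\omega\in B_1$. Let
$$\Delta=\{\omega\}\cup B_2\cup\cdots\cup B_p,\qquad
\Sigma=B_1\cup\cdots\cup B_p.$$
Then $N_\Delta$ stabilizes both $\Sigma$ and $B_1$. Since $N_\Sigma$ permutes
$B_1,\ldots,B_p$ transitively, $p$ divides $|N_\Sigma:N_\Delta|$. But $\Delta$ is
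$Q$-invariant, so this contradicts Lemma 1.2(2). This proves (1).

We turn to (2), and we may assume that $r>1$. Write $T_i=O^p(N_i)$. We first
prove the following.
\begin{enumerate}
\item[$(\dagger)$] If $\Delta$ is a $P$-invariant subset of
$\Omega\setminus\Omega_i$, then $H=(N_\Delta)^{\Omega_i}$ is primitive and
$p$-gapped, and contains a Sylow $p$-subgroup of $N_i$.
\end{enumerate}
The last assertion holds because $P\leq N_\Delta$. For $\Gamma\subseteq\Omega_i$
we have $|H:H_\Gamma|_p=|N:N_{\Delta\cup\Gamma}|_p$, so $H$ is $p$-gapped. By
Lemma 1.2(3), every orbit of $O^{p'}(H)$ on $\Omega_i$ contains a fixed point of
$P$, and every nontrivial orbit contains at least $p-1$ of them. There is a
nontrivial orbit, and $P$ fixes only $p-1$ points of $\Omega_i$. Hence
$O^{p'}(H)$ is transitive, and so it is primitive by (1). This proves $(\dagger)$.

Suppose first that $N_i$ is not solvable. Since $N_i=O^{p'}(N_i)$, either $N_i$
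is almost simple with socle $T_i$, or $N_i=T_i=AGL(3,2)$. Let $j\neq i$, and put
$$K_i=(N_{(\Omega_j)})^{\Omega_i},\qquad K_j=(N_{(\Omega_i)})^{\Omega_j}.$$
Both $N_i/K_i$ and $N_j/K_j$ are naturally isomorphic to
$N/N_{(\Omega_i)}N_{(\Omega_j)}$. We claim that $T_i\leq K_i$. If not, then this
common quotient is not solvable, so $N_i$ and $N_j$ have the same nonabelian
composition factor. Since $\Alt(8)\notin\mathcal L_2$, inspection of
$\mathcal L_p$ leaves two possibilities.

The first is that $K_i=K_j=1$, and that $N_i$ and $N_j$ are copies of the same
almost simple member of $\mathcal L_p$. Let $\Delta$ consist of one fixed point
of $P$ in $\Omega_j$. Then $H$ is the image of a point stabilizer of $N_i$ under
an automorphism of $N_i$. As $|\Omega_i|\neq6$, it follows that $H$ stabilizes a
point or, in type (d), a hyperplane. This contradicts $(\dagger)$.

The second is that $N_i$ and $N_j$ are both $AGL(3,2)$, and that $K_i$ is a
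2-group. Let $\Delta$ be a $P$-orbit of length 3 in $\Omega_j$. Its stabilizer in
$N_j$ has order 24, and so 7 does not divide $|H|$. But $|H|_3=3$, so $(\dagger)$
shows that $H$ is a primitive 3-concealed group of degree 8. This contradicts
Proposition 1.1, and the claim is proved.

Now form an iterated commutator of the normal subgroups $N_{(\Omega_j)}$, taken
over all $j\neq i$. It acts trivially outside $\Omega_i$. By the claim, and
because $T_i$ is perfect, it induces on $\Omega_i$ a group containing $T_i$.
Hence $T_i\leq N$ whenever $N_i$ is not solvable.

Suppose finally that $N_i$ is solvable. For each $j\neq i$ with $N_j$ solvable,
choose a $P$-orbit $C_j\subseteq\Omega_j$ of length $p$. The stabilizer of $C_j$
in $N_j$ has order $p$. Let $\Delta$ be the union of the $C_j$. Since $|N_i|_p=p$,
$(\dagger)$ and Proposition 1.1 give $(N_\Delta)^{\Omega_i}=N_i$. Thus
$O^p(N_\Delta)$ induces $T_i$ on $\Omega_i$. For $j\neq i$, it acts trivially on
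$\Omega_j$ if $N_j$ is solvable, and it induces a subgroup of $T_j$ otherwise. In
the latter case we already know that $T_j\leq N$. It follows that $T_i\leq N$.
This proves (2). \qedsymbol

\bigskip

\begin{center}
\textbf{2. Orbits of a Sylow subgroup}
\end{center}

\bigskip

Throughout this section, $(G,\Omega)$ is $p$-gapped and $1\neq P\in\Syl_p(G)$.
We let $U_j$ be the union of the $P$-orbits of length at most $p^j$, and we write
$F=U_0$ for the set of fixed points of $P$. If $W$ is a $P$-invariant subset of
$\Omega$, then $P^W$ is a Sylow $p$-subgroup of $(G_W)^W$.

Let $Q$ be a maximal subgroup of $P$ and let $M=O^{p'}(N_G(Q))$, so that
$P\leq M$. Let $\overline M$ be the group induced by $M$ on the set of all
$Q$-orbits in $\Omega$.

\medskip

\noindent \textit{Definition.} Let $\overline X$ be an orbit of $\overline M$ of
length greater than 1. We call the union $X\subseteq\Omega$ of the members of
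$\overline X$ a \textit{link} belonging to $Q$. These members have a common size
$p^{j-1}$, and we call $j$ the \textit{level} of $X$. We let $L_X$ be the group
induced by $M$ on $\overline X$, and we let $D_X$ be the group of all elements of
$M$ that stabilize every $Q$-orbit outside $X$.

\medskip

A link is always considered together with the subgroup $Q$ to which it belongs.
If $X$ has level 1, then $Q=P_{(X)}$, and we identify $\overline X$ with $X$.

\medskip

\noindent \textbf{Proposition 2.1} Let $X$ be a link of level $j$ belonging to
$Q$. Then
\begin{enumerate}
\item Either $L_X$ is $\Alt(2p-1)$ with $p$ odd or $\Sym(3)$ with $p=2$, in which
case we call $X$ \textit{thin}, or $L_X$ has type (b) or (c), in which case we
call $X$ \textit{thick}.
\item $X$ is the union of $p-1$ \textit{lower} $P$-orbits of length $p^{j-1}$ and
of one or two \textit{upper} $P$-orbits of length $p^j$, according as $X$ is thin
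or thick. The group $Q$ is transitive on each lower orbit.
\item $D_X$ induces on $\overline X$ a group containing $O^p(L_X)$. It is
transitive on $X$ and stabilizes every $P$-orbit outside $X$.
\end{enumerate}
Moreover, any $P$-orbit on which a maximal subgroup $Q$ of $P$ is intransitive is
an upper orbit of a link belonging to $Q$. In particular, every nontrivial
$P$-orbit is an upper orbit of some link.

\medskip

\noindent \textit{Proof.} We have $\overline M=O^{p'}(\overline M)\neq1$, and $Q$
acts trivially on the set of $Q$-orbits. Hence $|\overline M|_p=p$. By
Lemma 1.2(2), $\overline M$ is $p$-concealed. Its nontrivial transitive
constituents are therefore $p$-concealed, and they are primitive by
Theorem 1.4(1). By Proposition 1.1, they belong to $\mathcal L_p$. Since
$L_X=O^{p'}(L_X)$ and $|L_X|_p=p$, we obtain (1). The group $P$ fixes $p-1$
members of $\overline X$ and permutes the others in one or two cycles of length
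$p$, which gives (2).

Theorem 1.4(2), applied to $\overline M$, gives the first assertion of (3). The
second follows, since $Q\leq D_X$ and $O^p(L_X)$ is transitive on $\overline X$.
Finally, if $Q$ is intransitive on a $P$-orbit $O$, then $P$ permutes the
$Q$-orbits in $O$ transitively and nontrivially, so $O$ is an upper orbit of a
link. Any maximal subgroup of $P$ that contains the stabilizer of a point of $O$
is intransitive on $O$. \qedsymbol

\medskip

\noindent \textbf{Lemma 2.2} For $j\geq1$, let $H_j$ be the group of all elements
of $G$ that stabilize every $P$-orbit of length less than $p^j$. Then every orbit
of $H_j$ on $\Omega$ meets $U_j$. In particular, every orbit of $G_{(F)}$ meets
$U_1$.

\medskip

\noindent \textit{Proof.} We have $P\leq H_j$. Let $O$ be a shortest $P$-orbit
within a given $H_j$-orbit, and suppose that $|O|>p^j$. Let $X$ be a link with
$O$ as an upper orbit. All $P$-orbits in $X$ have length at least $p^j$, so
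$D_X\leq H_j$. Hence the given $H_j$-orbit contains the lower orbits of $X$,
contrary to the choice of $O$. \qedsymbol

\medskip

We recall Jordan's theorem [3, Theorems 3.3A and 3.3E]. A primitive group of
degree $n$ contains $\Alt(n)$ if it contains a 3-cycle, or a cycle of prime length
at most $n-3$.

\medskip

\noindent \textbf{Lemma 2.3} Suppose that $\alpha\in F$ lies in at least two links
of level 1, and let $W$ be the union of all links of level 1 that contain
$\alpha$. Then $p$ is odd, all these links are thin, $|W\cap F|=p-1$, $|W|<p^2$,
and $(G_W)^W\geq\Alt(W)$.

\medskip

\noindent \textit{Proof.} Let $X$ be one of these links, belonging to $Q$.
Distinct links belonging to $Q$ are disjoint, so each of the other links through
$\alpha$ belongs to a maximal subgroup different from $Q$. Hence $Q$ is transitive
on every $P$-orbit in $W\setminus X$. These orbits have length 1 or $p$. Since
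$D_X$ normalizes $Q$, it induces a subgroup of $AGL(1,p)$ on each one of length $p$.

We claim that some subgroup $E$ of $D_X$ acts trivially on $W\setminus X$ and
induces $O^p(L_X)$ on $X$. If $L_X$ is not solvable, then it is perfect, and we
take $E$ to be the second derived subgroup of $D_X$. If $L_X$ is $\Sym(3)$,
$D_{10}$ or $A\Gamma L(1,8)$, let $\ell$ be 3, 5 or 7, respectively. Then $\ell$
does not divide $p(p-1)$, and we take $E$ to be generated by the $\ell$-elements
of $D_X$. This proves the claim.

It follows that $G_W$ is transitive on $W$. Let $B$ be a block of $(G_W)^W$ with
$\alpha\in B$ and $|B|>1$. If $B$ contains a second point of $X$, then
$X\subseteq B$, because $E$ is primitive on $X$. If $B$ contains a point of
$W\setminus X$, then $E$ stabilizes $B$, and again $X\subseteq B$. As $X$ was
arbitrary, $B=W$. Thus $(G_W)^W$ is primitive.

If $X$ is thin, then $E^W$ contains a 3-cycle. If all the links are thick, then
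$E^W$ contains a cycle of length 5 or 7, and $|W\setminus X|\geq2p\geq4$. In both
cases Jordan's theorem gives $(G_W)^W\geq\Alt(W)$.

The orbits of $P$ on $W$ have length at most $p$. If $p=2$, then $|W|\geq5$, so
$\Alt(W)$ contains a 2-subgroup with an orbit of length 4, a contradiction. Hence
$p$ is odd and $P^W\in\Syl_p(\Sym(W))$. It follows that $|W|<p^2$, that $P$ fixes
at most $p-1$ points of $W$, and that $P^W$ is the direct product of its transitive
constituents. Since $|X\cap F|=p-1$ and $|P^X|=p$, we conclude that
$|W\cap F|=p-1$ and that $X$ is thin. \qedsymbol

\medskip

\noindent \textbf{Proposition 2.4} If $G$ is primitive, then $|F|=p-1$. Thus every
link of level 1 contains $F$, and $U_1$ is the union of these links.

\medskip

\noindent \textit{Proof.} Links of level 1 exist, by Lemma 1.2(3) and
Proposition 2.1. If $X$ is such a link, we call $X\cap F$ its \textit{foot}. Each
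foot has $p-1$ points, and distinct feet are disjoint by Lemma 2.3. If $g\in G$
maps a subset $Z$ of $F$ into $F$, then Sylow's theorem in $G_{(Z)}$ shows that
some element of $N_G(P)$ agrees with $g$ on $Z$. In particular, $N_G(P)$ is
transitive on $F$. Since $N_G(P)$ permutes the feet, they partition $F$. Hence
every point of $U_1$ lies in a link of level 1.

Say that two points of $\Omega$ are \textit{separated} if some element of $G$ maps
them into two different feet. This relation is symmetric, irreflexive and
$G$-invariant. Suppose that $\alpha$ and $\gamma$ are separated, and let
$\beta\in\Omega$. We claim that $\beta$ is separated from $\alpha$ or from
$\gamma$. We may assume that $\alpha$ and $\gamma$ lie in different feet. After
applying an element of $G_{(F)}$, we may also assume, by Lemma 2.2, that $\beta$
lies in a link $X$ of level 1. One of $\alpha$ and $\gamma$, say $\alpha$, lies
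outside $X$. Then $D_X$ fixes $\alpha$, and some element of $D_X$ maps $\beta$
into the foot of $X$. This proves the claim.

Thus not being separated is a $G$-invariant equivalence relation on $\Omega$. We
check that it is not equality. If $p$ is odd, take two points in the same foot.
Any element of $G$ which maps both into $F$ agrees on them with an element of
$N_G(P)$, so they are not separated. If $p=2$, take the two points of a $P$-orbit
$C$ of length 2. Then $|G:G_{(C)}|$ is even, so no element of $G$ maps $C$ into
$F$, and again the two points are not separated. Since $G$ is primitive, no two
points are separated. Hence there is only one foot. \qedsymbol

\bigskip

\begin{center}
\textbf{3. Proof of Theorem A}
\end{center}

\bigskip

We first record what we need about multiply transitive groups.

\medskip

\noindent \textbf{Proposition 3.1} Let $G$ be a permutation group of degree $n$
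which does not contain $\Alt(n)$.
\begin{enumerate}
\item If $G$ is 5-transitive, then $G$ is $M_{12}$ or $M_{24}$.
\item If $n>8$ and $G$ is transitive on the subsets of size 3, then
$PSL(2,q)\leq G\leq P\Gamma L(2,q)$ with $n=q+1$, or $G=AGL(d,2)$ with $n=2^d$, or
$n\in\{11,12,16,22,23,24,32\}$.
\item If $G$ is 2-transitive and $n\equiv7\pmod 8$, then $G$ is affine, or
$PSL(d,q)\leq G\leq P\Gamma L(d,q)$ acting on projective points with $d\geq3$, or
$(G,n)$ is $(\Alt(7),15)$ or $(M_{23},23)$.
\item If $G$ is transitive, $n=11$, and 4 divides $|G|$, then $G$ is $PSL(2,11)$
or $M_{11}$.
\end{enumerate}

\medskip

\noindent \textit{Proof.} These are read off from the list of 2-transitive groups;
see [1, Tables 7.3 and 7.4] or [3, Section 7.7]. For (2) we also use Kantor's
theorem [7], by which such a group, if it is not 3-transitive, either lies between
$PSL(2,q)$ and $P\Gamma L(2,q)$ or is $A\Gamma L(1,32)$. For (3), note that $n$ is
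odd, that $n\neq11$, and that $n-1$ is not a prime power. For (4) we also use
Burnside's theorem that a transitive group of prime degree $n$ is 2-transitive or
is contained in $AGL(1,n)$. \qedsymbol

\medskip

\noindent \textbf{Lemma 3.2} Let $m$ be a positive integer. If $p$ divides
$\binom{m}{h}$ for some $h$ with $0\leq h\leq m$, then $\binom{m}{k}$ has $p$-part
exactly $p$ for some $k$.

\medskip

\noindent \textit{Proof.} Write $m=\sum m_ip^i$ in base $p$. By Kummer's theorem,
the exponent of $p$ in $\binom{m}{h}$ is the number of carries when $h$ and $m-h$
are added in base $p$. Let $i$ be the lowest position that produces a carry. Then
$m_i\leq p-2$, and $m_j\neq0$ for some $j>i$. For the least such $j$ we have
$m_{j-1}\leq p-2$. Hence $k=(p-1)p^{j-1}$ gives exactly one carry. \qedsymbol

\medskip

\noindent \textbf{Theorem 3.3} Let $(G,\Omega)$ be a primitive $p$-gapped group of
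order divisible by $p$. Then $G\in\mathcal L_p$.

\medskip

Let $n=|\Omega|$. If $|G|_p=p$, then $G$ is $p$-concealed and Proposition 1.1
applies. So we assume that $p^2$ divides $|G|$. If $G\geq\Alt(n)$, then the orbits
of $G$ on the power set have lengths $\binom{n}{k}$, so $G$ is $p$-concealed by
Lemma 3.2, and Proposition 1.1 applies again. So we also assume that $G$ does not
contain $\Alt(n)$. We keep the notation of Section 2.

\medskip

\noindent \textit{Proof of Theorem 3.3 for p greater than 2.} By Proposition 2.4
and Lemma 2.3, one of the following holds.
\begin{enumerate}
\item[(i)] $U_1$ is the only link of level 1.
\item[(ii)] There are several links of level 1, all of them thin, $|U_1|<p^2$, and
$G_{U_1}$ induces at least the alternating group on $U_1$.
\end{enumerate}

Let $Z$ be a proper subset of $F$ and let $\omega\in\Omega\setminus Z$. By
Lemma 2.2, an element of $G_{(F)}$ maps $\omega$ into a link $X$ of level 1. Since
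$D_X$ is $(p-1)$-transitive on $X$, a further element of $G_{(Z)}$ maps it to any
prescribed point of $F\setminus Z$. Thus $G_{(Z)}$ is transitive on
$\Omega\setminus Z$. As $|F|=p-1$, it follows that $G$ is $(p-1)$-transitive.

Suppose that all links of level 1 are thin. Then $U_1\setminus F$ lies in a single
orbit of $G_{(F)}$; in case (i) it is a $P$-orbit, and in case (ii) we use the
alternating group. By Lemma 2.2, $G_{(F)}$ is transitive on $\Omega\setminus F$,
so $G$ is $p$-transitive. The other possibility is that $p=3$ and $U_1$ is a thick
link. Then 2-transitivity and Lemma 2.2 show that every subset of size 3 can be
mapped into $U_1$. Since $D_{U_1}$ induces a group containing $AGL(1,8)$ on $U_1$,
it follows that $G$ is transitive on the subsets of size 3.

If $p\geq5$, then $G$ is 5-transitive, and so it is $M_{12}$ or $M_{24}$. Neither
has order divisible by $p^2$, a contradiction.

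Hence $p=3$, $G$ is transitive on the subsets of size 3, and $|U_1|$ is 5 or 8.
We have $\Omega\neq U_1$, since otherwise $|P|=3$ in case (i) and $G\geq\Alt(n)$
in case (ii). By Lemma 1.2(3), $P$ has an orbit of length 9. Thus there is a link
of level 2, and it has two lower orbits of length 3. Therefore $|U_1|=8$, $n>8$,
and $n\equiv8\pmod 9$. By Proposition 3.1(2), either $G\leq P\Gamma L(2,q)$ with
$n=q+1$, or $G=AGL(d,2)$.

Suppose that $G\leq P\Gamma L(2,q)$. The stabilizer of two points is solvable, so
(ii) cannot hold. Thus $U_1$ is a thick link. It is the full set of fixed points
of the maximal subgroup $Q=P_{(U_1)}$ of $P$. A subgroup of $P\Gamma L(2,q)$ with
at least three fixed points is conjugate in $P\Gamma L(2,q)$ to a group of field
automorphisms, and so its fixed points form a projective line over a subfield.
Here the subfield is $GF(7)$, so $G_{U_1}$ induces a subgroup of $PGL(2,7)$ on
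$U_1$. But $PGL(2,7)$ has dihedral Sylow 2-subgroups and therefore does not contain
$AGL(1,8)$, a contradiction.

Suppose then that $G=AGL(d,2)$. Since $2^d\equiv8\pmod9$ and $d>3$, we have
$d=2m+1$ with $m\equiv1\pmod3$ and $m\geq4$. Then 3 divides $\binom{m}{2}$, so by
Lemma 3.2 some $\binom{m}{k}$ has 3-part 3. Let $f(t)=\prod_{i=1}^t(2^i-1)$. The
affine subspaces of dimension $2k$ form a $G$-orbit of length
$$2^{d-2k}\,\frac{f(2m+1)}{f(2k)\,f(2(m-k)+1)}.$$
Now $(2^i-1)_3=1$ for odd $i$, while $(4^i-1)_3=(3i)_3$ for all $i\geq1$. Hence
$f(2t)$ and $f(2t+1)$ both have 3-part $3^t(t!)_3$. The displayed length therefore
has the same 3-part as $\binom{m}{k}$. Thus $G$ is not 3-gapped, a contradiction.
This proves Theorem 3.3 for $p>2$. \qedsymbol

\medskip

\noindent \textit{Proof of Theorem 3.3 for p=2.} By Proposition 2.4 and
Lemma 2.3, $F$ is a single point $\alpha$, and $U_1$ is the only link of level 1.
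Thus $|U_1|$ is 3 or 5. Since $|P|\geq4$, we have $\Omega\neq U_1$, and so $P$ has
an orbit of length 4 by Lemma 1.2(3). Hence links of level 2 exist. Each has its
lower orbit in $U_1$. Consequently, if $W$ is the union of $U_1$ and some links of
level 2, then $G_W$ is transitive on $W$, by Proposition 2.1(3).

Suppose that $|U_1|=5$, and let $W$ be the union of $U_1$ and one link of level 2.
Then $|W|$ is 9 or 13. Some 5-element of $D_{U_1}$ induces a 5-cycle on $U_1$. It
stabilizes each $P$-orbit of length 4, and so it induces a 5-cycle on $W$. A
transitive group of degree 9 or 13 whose order is divisible by 5 is primitive.
Hence $(G_W)^W\geq\Alt(W)$ by Jordan's theorem. But then $P$ has an orbit of
length 8 on $W$, which is false. Therefore $U_1=\{\alpha\}\cup C$, where $C$ is a
$P$-orbit of length 2. By Lemma 2.2, $G$ is 2-transitive.

Suppose that $P$ has more than one orbit of length 4. Then there is a thick link
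of level 2, or there are two thin ones with different upper orbits. In either case
we obtain a set $W$ of 11 points on which $G_W$ is transitive and on which $P$ has
orbits of lengths $1,2,4,4$. The groups $M_{11}$, $\Alt(11)$ and $\Sym(11)$ contain
elements of order 8, and these have cycles of length 8. So $(G_W)^W=PSL(2,11)$ by
Proposition 3.1(4), and $P^W$ is a four-group. The orbit lengths show that one of
its involutions fixes three points of $W$, while the other two fix one point each.
This is impossible, since the involutions of $PSL(2,11)$ are conjugate.

Hence $P$ has exactly one orbit $O$ of length 4, and $n\equiv7\pmod8$. By
Lemma 2.2, the group $H_2=G_\alpha\cap G_C$ has exactly three orbits, namely
$$\{\alpha\},\quad C,\quad\Omega\setminus U_1.$$
We now go through the groups in Proposition 3.1(3).

Suppose that $G$ is affine. Then $n$ is a power of a prime $\ell\equiv7\pmod8$.
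The affine line over $GF(\ell)$ through the two points of $C$ is $H_2$-invariant.
Its size is odd and greater than 3, so it equals $\Omega$. Then
$G\leq AGL(1,\ell)$ and $|G|_2\leq2$, a contradiction.

Suppose that $G=M_{23}$. By Lemma 1.2(3), the $P$-orbits must have lengths
$1,2,4,8,8$. But the pointwise stabilizer of a block of the Steiner system
$S(4,7,23)$ is a group of order 16 which is regular on the remaining 16 points.
This is a contradiction.

Suppose that $G=\Alt(7)$ and $n=15$. Then $|P|=8$ and the $P$-orbits have lengths
$1,2,4,8$. Choose a maximal subgroup $Q$ of $P$ which is intransitive on $O$. As
$|Q|=4$, the orbit of length 8 is an upper orbit of a link belonging to $Q$. The
lower orbit of this link can only be $O$. Then $Q$ is transitive on $O$ by
Proposition 2.1(2), a contradiction.

Therefore $PSL(d,q)\leq G\leq P\Gamma L(d,q)$ with $d\geq3$. The projective line
through the two points of $C$ is $H_2$-invariant. It contains at least three
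points and omits at least two, so it equals $U_1$. Thus $q=2$ and $G=GL(d,2)$,
which belongs to $\mathcal L_2$. \qedsymbol

\medskip

\noindent \textit{Proof of Theorem A.} Suppose that $G$ is $p$-gapped. By
Lemma 1.2(1) and Theorem 1.4(1), each $N_i$ is a primitive $p$-gapped group of
order divisible by $p$. Theorem 3.3 and Theorem 1.4(2) now give $(*)$.

Conversely, suppose that $(*)$ holds, and let $T_i=O^p(N_i)$. Then $T_i$ and $N_i$
have the same orbits on the subsets of $\Omega_i$. Indeed, $T_i=N_i$ in type (d),
while in the other types every set-stabilizer $S$ in $N_i$ contains a Sylow
$p$-subgroup, so that $N_i=ST_i$. Since
$T_1\times\cdots\times T_r\leq N\leq N_1\times\cdots\times N_r$, we obtain
$$|G:G_\Delta|_p=|N:N_\Delta|_p=\prod_{i=1}^r|N_i:(N_i)_{\Delta\cap\Omega_i}|_p$$
for every $\Delta\subseteq\Omega$. By Propositions 1.1 and 1.3, the $i$th factor
is always 1 unless $N_i$ has type (d). In that case it is never 2, and it is 4 for
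a suitable $\Delta\subseteq\Omega_i$. Hence $G$ is $p$-gapped, and the last two
assertions of the theorem follow as well. \qedsymbol

\bigskip

\begin{center}
\textbf{4. p-Moderate groups}
\end{center}

\bigskip

We return to the problem posed in [6].

\medskip

\noindent \textbf{Corollary B} Let $(G,\Omega)$ be any permutation group whose
order is divisible by $p^2$. The following are equivalent.
\begin{enumerate}
\item $G$ is not $p$-moderate.
\item $G$ is $p$-concealed.
\item Condition $(*)$ of Theorem A holds, and each $N_i$ has type (a), (b) or (c).
\end{enumerate}

\medskip

\noindent \textit{Proof.} Theorem A shows that (2) and (3) are equivalent, and
clearly (2) implies (1). Assume (1). A subset $\Delta$ with $|G:G_\Delta|_p=p$
would satisfy $1<|G_\Delta|_p<|G|_p$, so $G$ is $p$-gapped and $(*)$ holds. If some
$N_i$ had type (d), we would have $|G|_2\geq8$ and $|G:G_\Delta|_2=4$ for some
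$\Delta$, contrary to (1). Hence (3) holds. \qedsymbol

\medskip

\noindent \textbf{Corollary C} Let $(G,\Omega)$ be a primitive permutation group
whose order is divisible by $p^2$. Then $G$ is $p$-moderate if and only if it is
not an alternating or symmetric group of type (a). If $G$ has neither type (a) nor
type (d), and in particular if $G$ is $p$-solvable, then some subset $\Delta$ of
$\Omega$ satisfies $$|G_\Delta|_p=|G|_p/p.$$

\medskip

\noindent \textit{Proof.} The groups of types (b) and (c) have Sylow $p$-subgroups
of order $p$. So the first assertion follows from Corollary B and Proposition 1.1,
and the second from Theorem 3.3. No group of type (a) or (d) with order divisible
by $p^2$ is $p$-solvable. \qedsymbol

\medskip

\noindent \textit{Remark.} It is noted in [6] that $\Sym(3)\wr\Alt(3)$, on nine
points, is not 2-moderate. In the notation of Corollary B, this is a case with
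$r=3$ and $N=\Sym(3)\times\Sym(3)\times\Sym(3)$.

\medskip

\noindent \textit{Remark.} No index with $p$-part greater than $p$ can be
guaranteed, however large $|G|_p$ may be. Let $G=\Sym(n)$ with $n=p^s+p^{s-1}-1$
and $s\geq2$. When two integers with sum $n$ are added in base $p$, only position
$s-1$ can produce a carry. Thus $G$ is not $p$-concealed, but $|G:G_\Delta|_p$ is
1 or $p$ for every subset $\Delta$.

\newpage

\begin{center}
\textbf{References}
\end{center}

\bigskip

\noindent \textbf{1}. P. J. Cameron, Permutation Groups, London Math. Soc. Student
Texts 45, Cambridge University Press, Cambridge, 1999.

\medskip

\noindent \textbf{2}. P. J. Cameron, P. M. Neumann, and J. Saxl, On groups with no
regular orbits on the set of subsets, Arch. Math. 43(1984), 295-296.

\medskip

\noindent \textbf{3}. J. D. Dixon and B. Mortimer, Permutation Groups, Graduate
Texts in Mathematics 163, Springer, New York, 1996.

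\medskip

\noindent \textbf{4}. C. Eaton and A. Moret\'o, Extending Brauer's height zero
conjecture to blocks with nonabelian defect groups, Int. Math. Res. Not. IMRN
20(2014), 5581-5601.

\medskip

\noindent \textbf{5}. M. Giudici, M. Liebeck, C. Praeger, J. Saxl, and P. H. Tiep,
Arithmetic results on orbits of linear groups, Trans. Amer. Math. Soc. 368(2016),
2415-2467.

\medskip

\noindent \textbf{6}. D. Gluck, $p$-Parts of stabilizers in primitive permutation
groups, arXiv:2603.21001, 2026.

\medskip

\noindent \textbf{7}. W. M. Kantor, $k$-Homogeneous groups, Math. Z. 124(1972),
261-265.

\medskip

\noindent \textbf{8}. Y. Liu, L. Wang, J. Zhang, and F. Zhou, The Eaton-Moret\'o
conjecture holds true for $p$-solvable groups, arXiv:2608.22813, 2026.

\medskip

\noindent \textbf{9}. G. Navarro, The Eaton-Moret\'o conjecture and $p$-solvable
groups, J. Algebra 665(2025), 1-6.

\medskip

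\noindent \textbf{10}. L. Sabatini, On stabilizers in finite permutation groups,
Bull. London Math. Soc. 58(1), 2026.

\medskip

\noindent \textbf{11}. \'A. Seress, Primitive groups with no regular orbits on the
set of subsets, Bull. London Math. Soc. 29(1997), 697-704.

\end{document}
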